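\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\def\bP{{\partial P}}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}[section]

\title{\bf A Short Proof of the Upper Bound on\\
Foldings of a Polygon to Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demaine, Demaine, Lubiw, and O'Rourke proved that the foldings of an
$n$-gon to convex polyhedra have $O(n^{2\lambda-2})$ distinct gluing
trees with $\lambda$ leaves. We give a short proof by a dimension count.
Apart from one easily counted family, the gluings lie on
$O(n^{2\lambda-4})$ straight lines in parameter space, and each line
carries $O(n^2)$ trees. The same count gives their $O(n^3)$ bound for
convex polygons, which we show is tight. We also give a brief proof that
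every convex polygon folds to a continuum of polytopes.
\end{abstract}

\section{Introduction}

A simple polygon can sometimes be closed up into the surface of a convex
polyhedron (a \emph{polytope}) by gluing its boundary to itself.
Lubiw and O'Rourke~\cite{LO96} studied gluings that match whole edges.
Demaine, Demaine, Lubiw, and O'Rourke~\cite{DDLO00} allowed arbitrary
gluings and classified them by their \emph{gluing trees}. They showed that
an $n$-gon can have exponentially many gluing trees, and their main upper
bound is that only $O(n^{2\lambda-2})$ of these have $\lambda$ leaves.

Their proof \cite[Thm.~5.11]{DDLO00} is an induction that cuts off one
branch at a time. It needs separate counts for two and for three leaves.
It also needs a chain of lemmas on trees with four fold points, which
distinguishes belts that roll from belts that do not, and treats each
shape of tree and type of junction in turn. The journal
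version~\cite{DDLO02} refers to that proof. Gluing trees are treated again
in~\cite[Ch.~25]{DO07}, and Demaine's lectures~\cite{D10} give an
exponential bound for all polygons and a polynomial one for polygons of
bounded sharpness.

The proof here has no induction and no classification of shapes, junctions,
or belts. It answers two questions:
\begin{enumerate}
\item How many parameters remain in a gluing once we know which vertices
lie at its leaves and junctions? At most one, if there are at most three
fold points (Lemma~\ref{lem:freedom}).
\item How often can the tree change as one parameter varies?
Quadratically often (Lemma~\ref{lem:sweep}).
\end{enumerate}
With four fold points, the tree can simply be read off from six labels
(Lemma~\ref{lem:four}). That argument gives $O(n^6)$ for this family,
where~\cite{DDLO00} obtains $O(n^4)$, but $O(n^6)$ is all the theorem
requires.

Several ingredients come from~\cite{DDLO00}, although none of its results
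is assumed. Lemma~\ref{lem:sweep} extends its ``conveyor belt'' count for
paths, and the paths in Lemma~\ref{lem:freedom} are a linear form of its
rolling belts. The observations that four fold points exhaust the
curvature, and that a convex polygon has few small angles, are also used
there. The bound of four leaves for convex polygons builds on
Shephard~\cite{S75}. Linear equations indexed by a tour of the tree appear,
for another purpose, in work of Demaine and Kamata~\cite{DK26}.

Sections~\ref{sec:aleks} and~\ref{sec:trees} contain the definitions, and
Section~\ref{sec:count} proves the main bound, Theorem~\ref{thm:main}.
The last two sections concern convex polygons and are not needed for it.
They include an $\Omega(n^3)$ example that closes the gap between
$\Omega(n^2)$ and $O(n^3)$ left in~\cite{DDLO00,DDLO02}.

\section{Aleksandrov's Theorem}
\label{sec:aleks}

Throughout, $P$ is a simple polygon with $n$ vertices and perimeter $L$.
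As in~\cite{DDLO00}, a \emph{vertex} is a boundary point whose interior
angle is not $\pi$, and edges are open segments. The \emph{label} of a
point of $\bP$ is the vertex or edge to which it belongs.

A \emph{gluing} divides $\bP$ into finitely many intervals and identifies
them isometrically in pairs. It is an \emph{Aleksandrov gluing} if the
resulting surface is a sphere with total angle at most $2\pi$ at every
point. We count only these. Aleksandrov's theorem~\cite{A05} states that
such a surface is isometric to the surface of a polytope, possibly a doubly
covered convex polygon. The \emph{curvature} at a point is $2\pi$ minus its
total angle. The counting uses only the following case of the
Gauss--Bonnet theorem.

\begin{fact}\label{fact:GB}
The curvatures of an Aleksandrov gluing are nonnegative and sum to $4\pi$.
\end{fact}

\section{Gluing Trees}
\label{sec:trees}

The image of $\bP$ is a connected graph on the sphere with a single face,
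so it is a tree. The boundary walks once around this tree and visits each
point of degree $d$ exactly $d$ times. The \emph{gluing tree} has a node at
each point of degree other than $2$ and at the image of each vertex. A node
carries the labels of the boundary points glued there.

A \emph{junction} is a node of degree at least $3$. A \emph{fold point} is
a leaf that comes from the interior of an edge. Every leaf has positive
curvature, and a fold point has curvature $\pi$. Two nonvertices already
contribute angle $2\pi$, so we have:

\begin{fact}\label{fact:junction}
At most one of the points glued at a junction is not a vertex.
\end{fact}

\paragraph{Corners.}
Suppress the nodes of degree $2$, and let $k$ be the number of arcs that
remain. From now on ``arc'' means one of these. With $\lambda$ leaves, the
degree sum gives $2k\ge\lambda+3(k+1-\lambda)$, so
\[
1\le k\le 2\lambda-3 .
\]
The $2k$ boundary points that map to leaves and junctions are the
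\emph{corners}. Measuring arclength from a fixed vertex, write them as
\[
0\le p_1<\dots<p_{2k}<L,\qquad p_{2k+1}=p_1+L .
\]
They cut $\bP$ into \emph{sides} $[p_i,p_{i+1}]$, two for each arc. Let
$M$ be the resulting pairing of $\{1,\dots,2k\}$. It is noncrossing, so it
is determined by the smaller members of its pairs. Hence there are at most
$4^k$ possibilities for $M$.

If $a=\{i,j\}\in M$, the two sides of the arc $a$ are glued by a reflection
$x\mapsto c_a-x$, where
\begin{equation}\label{eq:arc}
c_a\;=\;p_i+p_{j+1}\;=\;p_{i+1}+p_j .
\end{equation}
Each of the two sums is over the corners that \emph{flank} $a$ at one of
its ends. A corner at a junction flanks two different arcs. The corner at a
leaf flanks its one arc on both sides.

Let $A_M$ be the affine space of all $p\in\mathbb R^{2k}$ that satisfy the
second equality of~\eqref{eq:arc} for every $a\in M$, with no inequalities
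imposed. These equations say that paired sides have equal length. So a
solution is an arbitrary $p_1$ together with $k$ real numbers that sum to
$L/2$, and therefore
\[
\dim A_M=k .
\]

\section{Counting Foldings: Gluing Trees}
\label{sec:count}

\subsection{Gluings Along a Line}

\begin{lemma}\label{lem:sweep}
The gluings with pairing $M$ whose corner vectors lie on a given line in
$A_M$ have at most $13kn^2$ distinct gluing trees.
\end{lemma}
\begin{pf}
Let $V$ be the set of the $2n$ coordinates of vertices in $[0,2L)$.
Consider the signs of
\[
p_i-v\quad\text{and}\quad c_a-v-w
\qquad(1\le i\le 2k+1,\ \ a\in M,\ \ v,w\in V).
\]
The first kind give the label of each corner and the vertices on each side.
The second kind tell how the vertices on the two sides of an arc interleave
or coincide. So these signs and $M$ determine the tree. There are at most
$(2k+1)2n+4kn^2\le 6kn^2$ functions here, all affine in $p$. They divide
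the line into at most $12kn^2+1$ points and open intervals, on each of
which all signs are constant.
\end{pf}

\subsection{At Most Three Fold Points}

Call a corner of a gluing \emph{pinned} if it is a vertex of $P$.

\begin{lemma}\label{lem:freedom}
Let a gluing have pairing $M$, corner vector $p$, and at most three fold
points. The points of $A_M$ that agree with $p$ at all pinned corners form
an affine space of dimension at most $1$.
\end{lemma}
\begin{pf}
Write these points as $p+\delta$, with $\delta$ in a vector space $D$.
Say that corner $i$ \emph{moves} if $\delta_i\ne0$, and that arc $a$
\emph{slips} if $c_a$ changes. By~\eqref{eq:arc}, slipping can be tested
at either end of the arc.

At a junction at most one corner moves, by Fact~\ref{fact:junction}. If one
does, exactly the two arcs it flanks slip there; otherwise no arc slips
there. At a leaf, the arc slips exactly when the corner moves, and then the
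leaf is a fold point. So for $\delta\ne0$ the slipping arcs form one or
more disjoint paths, whose ends are the moving fold points. As there are at
most three fold points, \emph{every nonzero $\delta\in D$ moves exactly
two of them}.

Suppose $\dim D\ge2$, and take a nonzero $\delta\in D$. Some nonzero
$\delta'\in D$ fixes one of the two fold points that $\delta$ moves, and so
must move a third. Then $\delta+\epsilon\delta'$ moves all three for small
$\epsilon\neq0$, a contradiction.
\end{pf}

\subsection{Four Fold Points}

\begin{lemma}\label{lem:four}
A gluing with at least four fold points has exactly four leaves, and such
gluings have $O(n^6)$ distinct trees.
\end{lemma}
\begin{pf}
By Fact~\ref{fact:GB}, four fold points leave no curvature for any other
point. So there is no other leaf, $k\le5$, and at most six corners lie at
junctions. Also, inside an arc a vertex is always glued to a vertex, since
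otherwise the total angle would not be $2\pi$.

Now $M$ and the labels of the junction corners determine the tree. For an
arc between two junctions, they give the vertices on its two sides, and
these are matched in reverse order. For an arc ending at a leaf, they give
the vertices on the union of its two sides. These are matched from the
outside in, and the fold point is on the edge left in the middle. There are
$O(1)$ choices for $M$ and at most $(2n)^6$ for the labels.
\end{pf}

\subsection{Upper Bound: General Case}

\begin{theorem}\label{thm:main}
A polygon with $n$ vertices has $O(n^{2\lambda-2})$ gluing trees with
$\lambda$ leaves. The implied constant is absolute.
\end{theorem}
\begin{pf}
Gluings with four or more fold points occur only for $\lambda=4$, and
Lemma~\ref{lem:four} gives the required $O(n^6)$ for them.

Take any other gluing, with $k$ arcs and pairing $M$. Starting from the
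$k$-dimensional space $A_M$, impose the equations $p_i=v$ of its pinned
corners one at a time, skipping those that do not lower the dimension. By
Lemma~\ref{lem:freedom} the dimension reaches $1$. Stop there: we have kept
$k-1$ equations, and they define a line through the gluing's corner vector.

This line is specified by $M$, a set of $k-1$ of the $2k$ indices, and a
set of $k-1$ vertices, the two sets being matched in increasing order. So
there are at most $4^k\cdot4^k\binom{n}{k-1}$ such lines. By
Lemma~\ref{lem:sweep}, the number of trees is at most
\[
\sum_{k=1}^{2\lambda-3}16^k\binom{n}{k-1}\,13kn^2
\;\le\; n^{2\lambda-2}\sum_{k=1}^{\infty}\frac{13k\,16^k}{(k-1)!}\,,
\]
and the series converges.
\end{pf}

The terms on the left vanish for $k>n+1$, so the same sum also yields the
known bound of $2^{O(n)}$ on the total number of gluing trees.

\section{Counting Foldings: Convex Polygons}
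\label{sec:convex}

The \emph{turn} at a vertex is $\pi$ minus its interior angle. In a convex
polygon the turns are positive and sum to $2\pi$.

\subsection{Upper Bound}

\begin{theorem}\label{thm:convex}
A convex polygon with $n$ vertices has $O(n^3)$ gluing trees.
\end{theorem}
\begin{pf}
Each leaf has curvature at least $\pi$, so $\lambda\le4$. For $\lambda=2$,
Theorem~\ref{thm:main} gives $O(n^2)$. For $\lambda=4$, each leaf has
curvature exactly $\pi$ and all other points have none. A vertex then
cannot lie at a node of degree $1$ or $2$, so all vertices are junction
corners. Hence $n\le6$, and Theorem~\ref{thm:main} gives $O(1)$.

For $\lambda=3$ there is one junction, and its three corners are free
coordinates on $A_M$. The smallest of their angles is at most $2\pi/3$, so
it belongs to one of the at most six vertices with turn at least $\pi/3$.
By Fact~\ref{fact:junction}, a second of these corners is also a vertex.
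Fixing the two puts the gluing on one of $O(n)$ lines, and
Lemma~\ref{lem:sweep} applies.
\end{pf}

\subsection{Lower Bound}

\begin{theorem}
For each $n\ge4$, some convex $n$-gon has at least $\binom{n-1}{3}$
gluing trees.
\end{theorem}
\begin{pf}
Draw a chain $v_1,\dots,v_{n-1}$ with $|v_iv_{i+1}|=2^i$ that turns left by
$\pi/(2n)$ at each inner vertex. Place $v_0$ on the perpendicular bisector
of $v_1v_{n-1}$, on the side away from the chain. The resulting polygon is
convex, and its turns at $v_1,\dots,v_{n-1}$ are at least $\pi/(2n)$. Take
$v_0$ so far away that its angle is below $\pi/(2n)$ and its edges are
longer than $2^n$. Shift arclength so that $v_i$ has coordinate $2^i$ for
$i\ge1$.

Given $1\le j<a<b\le n-1$, let $z$ be the point $2^a+2^b-2^j$. It lies
inside the edge following $v_b$. Cut $\bP$ at $v_0$, $v_j$, and $z$, and
fold each of the three pieces in half. This makes a sphere. The angle at
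the junction is at most $2\pi$, because the angle at $v_0$ is less than the
turn at $v_j$. Everywhere else at most two points of a convex boundary
meet. So this is an Aleksandrov gluing. The labels at the junction reveal
$j$ and $b$, and $v_a$ is the vertex glued to $v_b$. Thus different triples
give different trees.
\end{pf}

\section{Counting Foldings: Noncongruent Polytopes}

\emph{Perimeter halving} at $x\in\bP$ glues together the points at equal
arclength on either side of $x$. For convex $P$ it is an Aleksandrov
gluing, since it makes a sphere and joins at most two angles at any point.
The next result is \cite[Thm.~6.2]{DDLO00}, proved there by enumerating
geodesics. A single shortest path is enough.

\begin{theorem}
Perimeter halving folds every convex polygon to a continuum of pairwise
noncongruent polytopes.
\end{theorem}
\begin{pf}
Choose a vertex $v$ with angle at least $\pi/3$ and an edge at $v$. For
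small $t>0$, let $x$ and $v'$ be the points of this edge at distances $t$
and $2t$ from $v$. Perimeter halving at $x$ gives a polytope $Q_t$, in
which $v$ is glued to $v'$. Both $x$ and $v$ become vertices of $Q_t$.

The point $v'$ is at distance at least $2t\sin(\pi/3)>t$ from the other
edge at $v$. So the points of $P$ at distance less than $t$ from $v$, and
from $v'$, form a sector and a half-disk, which are disjoint. These glue to
an open cone of radius $t$ about $v$ that does not contain $x$. Hence the
surface distance from $v$ to $x$ is exactly $t$. A polytope has only
finitely many surface distances between its vertices, so each congruence
class contains $Q_t$ for only finitely many $t$.
\end{pf}

\begin{thebibliography}{DDLO02}

\bibitem[Ale05]{A05}
A.~D. Alexandrov. \emph{Convex Polyhedra}. Springer, 2005.

\bibitem[DDLO00]{DDLO00}
E.~D. Demaine, M.~L. Demaine, A.~Lubiw, and J.~O'Rourke.
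Examples, counterexamples, and enumeration results for foldings and
unfoldings between polygons and polytopes. arXiv:cs/0007019, 2000.

\bibitem[DDLO02]{DDLO02}
E.~D. Demaine, M.~L. Demaine, A.~Lubiw, and J.~O'Rourke.
Enumerating foldings and unfoldings between polygons and polytopes.
\emph{Graphs and Combinatorics}, 18(1):93--104, 2002.

\bibitem[Dem10]{D10}
E.~D. Demaine. \emph{6.849: Geometric Folding Algorithms}, Lecture~16.
MIT, Fall 2010.

\bibitem[DK26]{DK26}
E.~D. Demaine and T.~Kamata.
Almost all pairs of convex polyhedra have no common unfolding.
arXiv:2612.05415, 2026.

\bibitem[DO07]{DO07}
E.~D. Demaine and J.~O'Rourke.
\emph{Geometric Folding Algorithms: Linkages, Origami, Polyhedra}.
Cambridge University Press, 2007.

\bibitem[LO96]{LO96}
A.~Lubiw and J.~O'Rourke. When can a polygon fold to a polytope?
Technical Report 048, Smith College, 1996.

\bibitem[She75]{S75}
G.~C. Shephard. Convex polytopes with convex nets.
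\emph{Math. Proc. Cambridge Philos. Soc.}, 78:389--403, 1975.

\end{thebibliography}
\end{document}
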